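# Search for CAC-integrable homogeneous triplets of quad equations without affine linearity, and their classification by pencils of conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietarinta classified the triplets of quad equations that are consistent around a cube (CAC), assuming that the equations are homogeneous, quadratic and affine linear, and that parallel faces carry the same equation. We keep only homogeneity. The six faces may carry six different analytic equations, each subject to one explicit nondegeneracy condition. No algebraicity, symmetry or tetrahedron property is assumed. We prove that there are exactly two families of such systems. In the first, the logarithms of the edge ratios are abelian integrals on three conics of a pencil. The second consists of H3(δ=0) with different powers on the two sublattices, together with its limits. Every system in the classification has a 2×2 Lax pair with spectral parameter.

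## 1 Introduction

### 1.1 General setting

Consistency around a cube has been the basis of several classifications of lattice equations. Adler, Bobenko and Suris assumed symmetry and the tetrahedron property [2], and later replaced these by a nondegeneracy condition on each equation [3]. Boll allowed six different equations but kept the tetrahedron property [4]. Hietarinta [1] dropped both symmetry and the tetrahedron property and listed all homogeneous quadratic triplets.

All these works assume that the equations are affine linear in each corner variable. This assumption is a real restriction. Kassotakis and Nieszporski [7–9] obtained CAC equations that are not affine linear, and in general transcendental, as potentials of the quadrirational Yang–Baxter maps of [5]. Atkinson and Nieszporski [10] found multi-quadratic ones. These constructions start from known rational systems, and they do not say what else exists.

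We answer that question for nondegenerate homogeneous equations. The main point is that consistency alone forces a local analytic system to be governed by rational functions of degree two. The systems that come out can be traced to [2,5,7–9]. What is new is the proof that there are no others.

### 1.2 Detailed formulation

The vertices of the cube carry variables $x_I$, $I\subset\{1,2,3\}$, and we put $v_I=\log x_I$. Thus $x_1,x_2,x_3$ are the $\tilde x,\hat x,\bar x$ of [1].

**Definition 1 (Acceptable equations).** A quad equation is acceptable if it is holomorphic near a solution with nonzero variables, its four partial derivatives do not vanish there, and its solution set is invariant under a common scaling of the variables.

Choosing a corner of the face, we can write such an equation as
$$v_{12}-v=\varphi(s,t),\qquad s=v_1-v,\quad t=v_2-v,$$
where $\varphi_s$, $\varphi_t$ and $1-\varphi_s-\varphi_t$ are nonzero. The opposite edges carry $s'=\varphi-t$ and $t'=\varphi-s$. The *slopes* of the equation are
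$$P=\frac{ds}{dt}\Big|_{s'}=\frac{1-\varphi_t}{\varphi_s},\qquad Q=\frac{dt}{ds}\Big|_{t'}=\frac{1-\varphi_s}{\varphi_t}.$$

**Definition 2 (Nondegenerate equations).** An equation is nondegenerate if, for each choice of corner, $P$ and $Q$ have rank at least three. That is, neither is of the form $f_1(s)g_1(t)+f_2(s)g_2(t)$.

This is a generic condition on a single equation, and it plays the role of the type Q condition in [3]. It fails, for example, when $x_{12}$ is a polynomial of degree one in $x_1$. In that case the Lax matrices built from the equation are triangular.

We put acceptable equations on the six faces. They are CAC if the three values of $x_{123}$ computed from $x,x_1,x_2,x_3$ agree. We keep the word *triplet* for such a system, but parallel faces need not carry the same equation. All statements are local, and we freely move to a nearby generic point.

### 1.3 Organization of the search

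The result is the Theorem of Section 4.3: *every nondegenerate CAC triplet is a conic triplet or a twisted H3 triplet.*

Section 2 collects the symmetries of the problem. In Section 3 we show that the slopes are rational in suitable edge coordinates, bound their degrees, and reduce CAC to polynomial identities. These are solved in Appendix A, and the solutions are assembled in Section 4. Section 5 treats Bäcklund transformations and Lax pairs.

## 2 Symmetries

### 2.1 Gauge transformations

We classify up to $x_I\mapsto c_Ix_I^{\kappa}$, with nonzero constants $c_I$ and a common exponent $\kappa\neq0$.

Put $u_i=v_i-v$ and $\partial_i=\partial/\partial u_i$. Write the three faces at $x$ as $v_{ij}-v=\varphi_{ij}(u_i,u_j)$, and define
$$q_{ij}=\frac{1-\partial_j\varphi_{ij}}{\partial_i\varphi_{ij}}\quad(i\ne j),\qquad q_{jj}=1,\qquad X_j=\sum_iq_{ij}\partial_i .$$
We often write $(s,t,y)=(u_1,u_2,u_3)$ and
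$$P=q_{12},\qquad Q=q_{21},\qquad a=q_{31},\qquad b=q_{32}.$$

In the coordinates $(v,u_1,u_2,u_3)$ the field $V_j=\partial_v-X_j$ annihilates $v_j$ and both $v_{ij}$. By CAC it also annihilates $v_{123}$. So the $V_j$ are the coordinate directions at the corner $x_{123}$, and the $X_j$ are linearly independent. We have $X_j(v_{123}-v)=1$ and
$$\varphi_s=\frac{1-Q}{1-PQ},\qquad \varphi_t=\frac{1-P}{1-PQ}.\tag{1}$$
Hence the six slopes determine the triplet up to gauge.

### 2.2 Change of corner

Any corner can serve as the base corner. At $x_2$ the coordinates are $(s',-t,y')$, where $y'=\varphi_{23}-t$. The directions $\partial_2$ and $X_2$ exchange roles, and the other four directions are unchanged. By (1), the new slopes, and the coefficients of the new coordinate vector fields, are rational functions of the old slopes. In particular
$$q_{31}'=\frac{X_1y'}{X_1s'}=\frac{a\,\partial_y\varphi_{23}+Q\,(\partial_t\varphi_{23}-1)}{1-Q}.\tag{2}$$

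## 3 The search

From now on the triplet is CAC and nondegenerate. Each statement holds at every corner and for every permutation of the directions.

### 3.1 Determining equations

The commutator $[V_1,V_2]$ annihilates $v$, $v_{12}$ and $v_{123}$, so it is a multiple of $V_1-V_2$. Thus $[X_1,X_2]=\lambda(X_2-X_1)$. In components,
$$X_1P=\lambda(P-1),\qquad X_2Q=\lambda(Q-1),\tag{3}$$
$$[a,b]=P\,a_s-Q\,b_t+\lambda\,(b-a),\tag{4}$$
where $[a,b]=ab_y-a_yb$. By (3), $\lambda$ depends only on $s,t$. We regard $a(s)$ and $b(t)$ as curves in the space of vector fields on the $y$-line.

**Lemma 1.** *For generic $s,t$ the fields $a_s$, $b_t$, $b-a$ are linearly independent. In particular, the curves $a$ and $b$ do not lie in a common affine plane.*

*Proof.* Suppose they are always dependent. The curve $a$ is not a straight line, so $a_s\in\operatorname{span}(b_t,b-a)$. For fixed $t$ this means that $a$ lies in a plane through the tangent line of $b$ at $b(t)$. This plane is spanned by $a$, so it is independent of $t$ and contains $b$.

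Let $U$ be its direction space and $\hat U$ its linear span. By nondegeneracy $\dim\hat U=3$, and each of the two curves spans $\hat U$. So (4) gives $[\hat U,\hat U]\subset U$. But at a generic point $\hat U$ has a basis vanishing to orders $0,1,2$. The three brackets of these basis elements vanish to orders $0,1,2$, so they cannot lie in the plane $U$. ∎

We may therefore evaluate (4) at three values of $y$, taken from any open set, and solve for $P,Q,\lambda$ by Cramer's rule. So two faces at a corner determine the third.

### 3.2 The slopes are rational

We use a version of Weierstrass's construction of a Riemann surface from function elements.

**Lemma 2.** *Let $K\supset\mathbb C$ be a field of meromorphic functions on a disc $U$, one of which is a coordinate on $U$. Then $U$ embeds in a connected Riemann surface $S$ with the following properties.*

1. *The elements of $K$ extend meromorphically to $S$, and at each point of $S$ one of them is a local coordinate.*
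2. *Every biholomorphism $\gamma$ between subdomains of $U$ with $\gamma^*K=K$ extends to an automorphism of $S$.*

*Proof.* A *branch* is an embedding of $K$ into the meromorphic functions on a disc with a marked point, such that some element becomes a local coordinate at that point. Branches related by a local change of coordinate are identified. Moving the marked point gives charts on the set of branches.

Suppose two branches cannot be separated. Then they assign the same value to every element of $K$. A generic linear combination of their two coordinates is then a coordinate for both, and the identity theorem shows that the branches coincide. So the set of branches is Hausdorff.

Let $S$ be the component containing $U$. An automorphism of $K$ permutes the branches holomorphically. The automorphism $\gamma^*$ sends the branch at $s$ to the branch at $\gamma(s)$, so it preserves $S$. ∎

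**Proposition 3.** *There are local coordinates $z_i=z_i(u_i)$ such that the forms $\omega_i=du_i$ and the slopes are rational in $z_1,z_2,z_3$. For fixed $t$, the transport $L_t:s\mapsto s'$ is a Möbius map from $z_1$ to the corresponding coordinate at the corner $x_2$.*

*Proof.* Let $K_1$ be the differential field of functions of $s$ generated by the functions $\partial_y^kq_{31}(y,\cdot)$, for $k\geq0$ and $y$ in some open set. By Cramer's rule it contains $q_{12}$, $q_{21}$ and their $t$-derivatives, for every fixed $t$. Exchanging directions 2 and 3 gives the reverse inclusion. So $K_1$ does not depend on the open set, it can equally be generated by $q_{21}$, and it contains $q_{13}$.

Let $K_1'$ be the same field at the corner $x_2$, and fix $t$. Then $y'$ is a function of $y$ alone. By (2), $L_t^*$ maps the generators of $K_1'$ into $K_1$. By (1), $ds'/ds\in K_1$. Hence $L_t^*K_1'\subset K_1$, and exchanging the two corners gives equality.

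Therefore the maps $\gamma_t=L_{t_0}^{-1}\circ L_t$ preserve $K_1$, and they extend to automorphisms of the surface $S$ of Lemma 2. In a uniformizing coordinate they are Möbius maps depending holomorphically on $t$. Their generators
$$\frac{\partial_tL_t}{\partial_sL_t}\,\partial_s=-P(s,t)\,\partial_s$$
span at least three dimensions.

The universal cover of $S$ is not $\mathbb C$, whose automorphism group has dimension two. It is not the disc, whose automorphism group contains no nonconstant holomorphic family. So $S=\mathbb P^1$.

By Lüroth's theorem $K_1=\mathbb C(z_1)$ for some rational function $z_1$ on $S$. This function is unramified by property 1, so it is a coordinate on $S$. The form $du_1$ is rational because $K_1$ is a differential field. Cramer's rule gives rationality of the slopes in both variables. Finally, $L_t^*K_1'=K_1$ says that $L_t$ is Möbius. ∎

Each edge now has two coordinates, one from each end, and they need not be related by a Möbius map. We can write
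$$q_{ij}\,\partial_i=f_{ij}(z_j)\,h_{ij}(z_i,z_j)\,\partial_{z_i}.\tag{5}$$
Here $f_{ij}$ is rational. The form $h_{ij}$ on $\mathbb P^1\times\mathbb P^1$ has bidegree $(2,n_{ij})$ and no factor depending on one variable only. By nondegeneracy, $n_{ij}\ge2$ and the fields (5) span $\mathfrak{sl}_2$. In particular, $L_t(\xi)$ is nonconstant in $t$ for every $\xi\in\mathbb P^1$.

### 3.3 Hidden symmetries

Let $\mathcal K\subset\mathbb C(z_1,z_2,z_3)$ be the field generated by the slopes and all their $u$-derivatives. By Section 2.2 it is the same at all corners. Let $\Gamma\subset PGL_2(\mathbb C)^3$ be the algebraic group preserving all $\omega_i$ and $q_{ij}$.

**Lemma 4.** *The group $\Gamma$ acts faithfully on each factor, and the generic level sets of $\mathcal K$ are its orbits.*

*Proof.* If $g\in\Gamma$ fixes $z_j$, then it fixes $\partial_i$ and the generators $q_{ji}(u_j,\cdot)$ of $K_i$. So it fixes $z_i$.

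If all elements of $\mathcal K$ agree at two generic points, the slopes have the same Taylor series in $u$ at these points. The translation in $u$ between them preserves the slopes. Hence it preserves each $K_i$, and it lies in $\Gamma$. ∎

So $\Gamma$ is infinite either at all corners or at none. If it is finite, the coordinates $z_i$ of all corners are algebraic over $\mathcal K$. If it is trivial, then $\mathbb C(z_1,z_2,z_3)=\mathcal K$.

### 3.4 The degrees

**Lemma 5.** *All $n_{ij}$ are equal to 2.*

*Proof for infinite $\Gamma$.* The group contains a flow generated by $\sum_i\alpha_i^{-1}\partial_i$, with nonzero constants $\alpha_i$. So $q_{ij}$ depends only on $\sigma=\alpha_iu_i-\alpha_ju_j$. Moreover $\partial_i$ is holomorphic on $\mathbb P^1$, so we may take $z_i=u_i$ or $z_i=e^{\nu_i\alpha_iu_i}$.

By (5), $q_{ij}$ is a combination of $1,\sigma,\sigma^2$ in the first case, and of $1,e^{\pm\nu_i\sigma}$ in the second. As functions of $u_j$ these generate $K_j$. So all three directions are of the same type, $\nu_j=\pm\nu_i$, and $n_{ij}=2$.

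*Proof for finite $\Gamma$.* Consider the face with edges $s,s',t,t'$. Along each of its edges $e$, the variable of direction 3 is transported by a Möbius matrix $M_e$, and
$$M_{t'}M_s=M_{s'}M_t\tag{6}$$
up to a scalar. These matrices and the coordinates of the four edges are algebraic over $\mathbb C(z_1,z_2)$. Choose a smooth projective surface on which they are all morphisms, to $\mathbb P^3$ or $\mathbb P^1$.

Let $H_e=M_e^*\mathcal O(1)$. Numerically, $H_e$ is a positive multiple of a generic connected curve $\Phi_e$ on which the edge variable $e$ is constant.

*A numerical relation.* On $\Phi_t$ the matrix $M_t$ is constant, and $M_{t'}=M_{s'}M_t\operatorname{adj}M_s$ up to a scalar. This product can vanish only where $M_s$ and $M_{s'}$ are both singular. Each is singular for finitely many values of its own edge coordinate. Since $L_t$ moves every point, these two finite sets are disjoint on a generic $\Phi_t$. Hence degrees add:
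$$H_{t'}\cdot\Phi_t=(H_s+H_{s'})\cdot\Phi_t .$$
The same argument applies to the other three edges. So
$$D=H_s+H_{s'}-H_t-H_{t'}$$
is orthogonal to every $H_e$, and therefore $D^2=0$. Since $(H_s+H_t)^2>0$, the Hodge index theorem shows that $D$ is numerically trivial.

*Two tangency divisors.* Up to sign, the slopes $Q$ at the four corners are
$$\frac{dt}{ds}\Big|_{t'},\qquad\frac{dt'}{ds}\Big|_{t},\qquad\frac{dt}{ds'}\Big|_{t'},\qquad\frac{dt'}{ds'}\Big|_{t}.$$
Consider a prime divisor on which $t$, $t'$ and at least one of $s,s'$ are nonconstant. Give it as multiplicity the order of $Q$, computed at a corner whose two edges are nonconstant on it.

This multiplicity is nonnegative by (5). It does not depend on the corner. Indeed, two adjacent choices differ by the derivative of a transport, such as $\partial t'/\partial t$ at fixed $s$. That derivative is a unit wherever the three edges involved are nonconstant.

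Let $Z_1$ be the sum of these divisors with their multiplicities. Define $Z_2$ in the same way from $P$.

Let $d$ be the degree of $z_1$ on $\Phi_t$. Take a component of $h_{21}=0$ that meets a generic $\Phi_t$. Both $s$ and $t$ are nonconstant on it. So is $t'$, because otherwise $dt/ds=Q=0$ along it. Therefore
$$Z_1\cdot\Phi_t\ge n_{21}d .$$
On the other hand $Z_2\cdot\Phi_t\le2d$, because $h_{12}$ is quadratic in $z_1$. So $(Z_1-Z_2)\cdot H_t\ge0$, and equality requires $n_{21}=2$.

By symmetry, $Z_1-Z_2$ has nonnegative intersection with $H_{t'}$, and nonpositive intersection with $H_s$ and $H_{s'}$. As $D\cdot(Z_1-Z_2)=0$, all four numbers vanish. ∎

Thus each $h_{ij}$ is biquadratic, with an invertible $3\times3$ coefficient matrix.

### 3.5 Polynomial identities

Write $\{f,g\}_i=f\,\partial_{z_i}g-g\,\partial_{z_i}f$.

**Lemma 6.** *There are quadratic polynomials $w_j$ and quartic polynomials $r_j$ such that, after rescaling the $h_{ij}$,*
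$$q_{ij}\partial_i=\frac{h_{ij}}{w_j}\,\partial_{z_i},\qquad\omega_j=\frac{w_j\,dz_j}{r_j}.$$
*The function $w_1^2w_2^2\lambda$ is a polynomial. There are quadratic polynomials $\mu_1(z_1)$, $\mu_2(z_2)$ such that*
$$\{h_{12},w_1\}_1-\{h_{21},w_2\}_2=\mu_2w_1-\mu_1w_2,\tag{7}$$
$$\{h_{21},h_{12}\}_2-\mu_1h_{12}=h_{12}r_1'-2r_1\partial_{z_1}h_{12}-\mu_2r_1 .\tag{8}$$

*Proof.* Define rational functions
$$w_1=1/f_{31},\quad w_2=1/f_{32},\quad k_1=w_1f_{21},\quad k_2=w_2f_{12},\quad r_j=w_j\,dz_j/du_j .$$
The fields $Y_j=w_jX_j$ satisfy $[Y_1,Y_2]=m_{12}Y_2-m_{21}Y_1$, where $m_{ij}=w_i\lambda+Y_iw_j/w_j$. View $A(z_1)=h_{31}$ and $B(z_2)=h_{32}$ as conics in $\mathfrak{sl}_2$. The third component of the commutator is
$$[A,B]=k_2h_{12}A'-k_1h_{21}B'+m_{12}B-m_{21}A.\tag{9}$$
A Möbius change of $z_j$ multiplies $Y_j$ by the square of its denominator. So every argument below at a finite point also applies at infinity.

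Apply $\det(A,B,\cdot)$ to (9). A pole of $k_1$ at $z_1=\xi$ would force $h_{21}\det(A,B,B')$ to vanish identically on that line. This is impossible, since $B$ is a smooth conic. So $k_1$ and $k_2$ are constant, and we normalize them to 1.

The first component of the commutator and the definition of $m_{ij}$ now give
$$r_1\partial_{z_1}h_{12}+h_{21}\partial_{z_2}h_{12}-h_{12}r_1'=m_{12}h_{12}-m_{21}r_1,\tag{10}$$
$$h_{21}w_2'-h_{12}w_1'=m_{12}w_2-m_{21}w_1.\tag{11}$$
The vector $A\wedge B$ does not vanish identically on any coordinate line. So, by (9), the $m_{ij}$ have no poles along such lines. A pole of $r_1$ or $w_1$ would then make the term $h_{12}r_1'$ in (10), or $h_{12}w_1'$ in (11), more singular than all the others. Hence $r_j$ is quartic and $w_j$ is quadratic. It follows that the curve $a=A/w_1$ lies in an affine plane.

Suppose some $m_{ij}$ has a pole along another curve. By (9) and (11), the vectors $(A,w_1)$ and $(B,w_2)$ are proportional along that curve. Then $a$ and $b$ trace the same plane curve, contrary to Lemma 1. So the $m_{ij}$ are polynomials, and so is $w_1^2w_2^2\lambda$.

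Finally, (9) shows that $m_{12}B-(m_{21}-\partial_{z_1}h_{12})A$ has degree at most two in $z_1$. So $m_{21}-\partial_{z_1}h_{12}$ is independent of $z_1$, and $m_{12}$ has degree at most two in $z_1$. Together with the symmetric statement this gives
$$m_{21}=\partial_{z_1}h_{12}+\mu_2,\qquad m_{12}=\partial_{z_2}h_{21}+\mu_1 .$$
Substitution into (11) and (10) gives (7) and (8). ∎

## 4 Classification

### 4.1 Conic triplets

Let $C_i=C_0+\alpha_iC_*$, $i=1,2,3$, be quadratic forms on $\mathbb C^3$ defining three distinct smooth conics of a pencil. Put a point of $C_i$ on each edge of direction $i$. Require the four points of each face to be collinear, with opposite edges carrying the two intersections of the line with their conic. By the incidence theorem of [5, Section 2], the three points at one corner are free and determine all twelve consistently.

Choose a linear form $\ell\ne0$. With $\Omega=\xi_0\,d\xi_1\wedge d\xi_2+\text{cyclic}$, put
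$$\omega_i=\operatorname{Res}_{C_i}\frac{\ell\,\Omega}{C_iC_*}.$$
Abel's theorem for the quartic $C_iC_j=0$ gives, on each face,
$$\omega_i(p_i)+\omega_i(p_i')=\omega_j(p_j)+\omega_j(p_j').\tag{12}$$
Hence vertex variables can be defined by
$$d\log\frac{x_{I\cup i}}{x_I}=(-1)^{|I|}\,\omega_i(p),\tag{13}$$
where $p$ is the point on that edge. We call the result a *conic triplet*. It is CAC by construction, and it is acceptable at a generic point.

The transport $p_2\mapsto p_2'$ is induced by the reflection
$$R(p_1)=1-\frac{2\,p_1\,C_2(p_1,\cdot)}{C_2(p_1,p_1)},\qquad R^{-1}dR=\pm\frac{2\,p_1\wedge dp_1}{C_2(p_1,p_1)}.\tag{14}$$
Here $p_1\wedge dp_1$ represents the tangent line of $C_1$. Also $\omega_1$ is a constant multiple of $\ell(p_1)\,dz_1/C_2(p_1,p_1)$. So
$$q_{21}\partial_2=\text{const}\cdot\frac{C_1(p_1,p_2)}{\ell(p_1)}\,\partial_{z_2},$$
which has rank three. All corners are alike, so conic triplets are nondegenerate.

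### 4.2 Twisted H3 triplets

Put $T_\kappa(v)=\kappa^{-1}\tanh\kappa v$, with $T_0(v)=v$. On the three faces at $x$ take
$$T_\kappa(v_{ij}-v)\,T_{\kappa'}(v_i-v_j)=c_{ij},\tag{15}$$
where $c_{ij}=-c_{ji}\ne0$ and
$$c_{12}+c_{23}+c_{31}+\kappa^2\kappa'^2c_{12}c_{23}c_{31}=0.\tag{16}$$
On the opposite faces take the shifted equations with $\kappa$ and $\kappa'$ exchanged.

For $\kappa\kappa'\ne0$ this is H3(δ=0), in the variables $x_I^{2\kappa}$ on even vertices and $x_I^{2\kappa'}$ on odd vertices. So it is CAC, and the cases with $\kappa\kappa'=0$ follow by continuity. Its slopes are $q_{ij}=1+k_{ij}$, where
$$k_{ij}=\kappa^2c_{ij}\cosh^2\kappa'\sigma-\frac{\sinh^2\kappa'\sigma}{\kappa'^2c_{ij}},\qquad\sigma=u_i-u_j.\tag{17}$$
They have rank three for generic $c_{ij}$.

### 4.3 Completeness

**Theorem.** *Near a generic point, every CAC triplet of acceptable nondegenerate equations is gauge equivalent to a conic triplet (13) or to a twisted H3 triplet (15). Conversely, all conic triplets, and the twisted H3 triplets with generic $c_{ij}$, are CAC and nondegenerate.*

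*Proof.* The converse has just been shown. If $\Gamma$ is infinite, Appendix A.1 gives (15).

Suppose $\Gamma$ is finite. Appendices A.2 and A.3 show that at some corner all three faces are *conic faces*. For the face (12) this means the following. The coordinates $z_1,z_2$ parametrize two distinct smooth conics $C_1,C_2$ in a plane, and $s',t'$ are functions of the second intersection points of the line $p_1p_2$ with $C_1,C_2$.

The identity $ds-ds'-dt+dt'=0$ is an abelian relation of the 4-web formed by the edge variables. By Bol's bound, the abelian relations of a planar 4-web form a space of dimension at most three [11]. So (12) gives all of them. Hence the face has the form (13) for some $\ell$, and it is determined by $C_1$, $C_2$ and $\omega_1$.

Identify the planes of the faces (12) and (13) by means of their common conic $C_1$. By Lemma 6, the two $\mathfrak{sl}_2$-valued forms $q_{21}\partial_2\,du_1$ and $q_{31}\partial_3\,du_1$ have the same polar divisor $r_1=0$. By (14), these divisors are $C_1\cap C_2$ and $C_1\cap C_3$. So $C_3$ belongs to the pencil of $C_1$ and $C_2$. Since $\omega_1$ is common to both faces, so is $\ell$.

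If $C_2=C_3$, then $q_{12}$ and $q_{13}$ trace the same plane curve, contrary to Lemma 1. So the three conics are distinct and define a conic triplet. It shares two faces with the given triplet. It shares the third by Section 3.1, and the two triplets are gauge equivalent by Section 2.1. ∎

### 4.4 Comparison with earlier results

**The list of [1].** The triplets Q3(δ=0), Q1(δ=0) and H3(δ=0) are conic. They belong to pencils whose base points have multiplicities $(1,1,1,1)$, $(2,1,1)$ and $(2,2)$, with special choices of $\ell$. Every other triplet of [1] contains an equation whose solution is a polynomial of degree one in an adjacent variable, and so it is degenerate.

**A deformation of Q3(δ=0).** The equation $\{63,63,63\}$-2 of [1] can be written in either of the forms
$$\frac{(pX_1-X)(pX_2-X_{12})}{p^2-1}=\frac{(qX_2-X)(qX_1-X_{12})}{q^2-1},$$
$$\frac{(X_1-pX)(X_2-pX_{12})}{p^2-1}=\frac{(X_2-qX)(X_1-qX_{12})}{q^2-1}.$$
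Their quotient is a conservation law. Hence, for any $\gamma$, we can put
$$\frac{x_1}{x}=\zeta\left(\frac{p\zeta-1}{\zeta-p}\right)^{\gamma},\qquad\zeta=\frac{X_1}{X},\tag{18}$$
and likewise in the other directions. This is a conic triplet with the same multivalued equation on parallel faces, as the uniform embedding of [1] requires.

**The lists of [2–4].** For an affine linear equation, $\varphi_t/\varphi_s$ is a product of a function of $s$ and a function of $t$. The tetrahedron property forces the same factorization [3, proof of Theorem 1]. This property is invariant under point transformations.

Now suppose that $\ell$ meets $C_2$ at a point $e$ which is not a base point. Then $\varphi_t/\varphi_s$ vanishes along the curve $p_2'=e$, on which both $p_1$ and $p_2$ move. Such a triplet has no tetrahedron property, and it is not affine linear in any coordinates. This applies to (18) for every $\gamma\neq0$.

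**The potentials of [7–9].** The passage from a symmetric equation to edge variables is that of [6]. The equations (13) are, in geometric form, the potentials of the maps $F_{\rm I}$–$F_{\rm V}$ found by Kassotakis and Nieszporski. They determined the potentials of those given maps. The Theorem shows that, apart from (15), no other analytic edge map leads to a nondegenerate homogeneous triplet.

**Summary.** The three nondegenerate triplets of [1] lie in one family, described by three conics of a pencil and a line. The only other nondegenerate homogeneous triplets are the twisted forms of H3(δ=0).

## 5 Bäcklund transformations and Lax pairs

In [1] a Bäcklund transformation (BT) is called trivial if the four side equations are compatible for arbitrary $x,x_1,x_2,x_{12}$. In that case we could vary $x$ while keeping $x_1,x_2,x_{12},x_{123}$ fixed. Both $x_{13}$ and $x_{23}$ would stay fixed, which means $a=b$. Lemma 1 excludes this.

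**Corollary.** *A nondegenerate homogeneous CAC triplet has a nontrivial BT in every direction. It extends to a consistent system in any number of dimensions, and each face has a $2\times2$ Lax pair with a spectral parameter.*

*Proof.* For a conic triplet, add further conics of the pencil; (12) holds for every pair of them. Let $R_\alpha(p)$ be the reflection (14) for the conic $C_0+\alpha C_*$. Consistency gives
$$R_\alpha(p_2')R_\alpha(p_1)=R_\alpha(p_1')R_\alpha(p_2)$$
for all $\alpha$. This is a $2\times2$ Lax pair through $SO_3\cong PGL_2$, of the kind described in [12].

For (15), write $c_{ij}=T_{\kappa\kappa'}(a_i-a_j)$ and add further parameters $a_k$. The equations are affine linear in the variables $T_\kappa(v_I)$ on even vertices and $T_{\kappa'}(v_I)$ on odd vertices. The usual construction then gives a Lax pair with spectral parameter $a_k$. ∎

## 6 Discussion

We have classified the nondegenerate homogeneous CAC triplets without assuming that the equations are quadratic, affine linear, algebraic, or repeated on parallel faces. We draw the following conclusions.

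1. For nondegenerate homogeneous equations, the existence of a $2\times2$ Lax pair is a consequence of consistency. It need not be built into the ansatz.
2. It was observed in [1] that CAC does not exclude fake Lax pairs, even with the tetrahedron property. Definition 2 is a sufficient extra condition, and it can be checked on each equation separately.
3. Nondegeneracy cannot simply be omitted. The side equations of $\{63,10,10\}$ in [1] are consistent with every homogeneous analytic bottom equation.

We have not classified degenerate analytic triplets, so the Theorem does not replace the degenerate part of the list in [1]. The non-homogeneous analytic problem, which includes Q4 and the equations of [10], is also not treated here.

## Appendix A. Results of the search

### A.1 Γ is infinite

By the proof of Lemma 5, $P$ and $Q$ are functions of $\sigma=\alpha_1s-\alpha_2t$. They are both quadratic polynomials, or both of the form $A+Be^{\nu\sigma}+Ce^{-\nu\sigma}$ with $BC\ne0$. Each $w_j$ is a multiple of $1$ or of $z_j$, respectively. So, by Lemma 6, $\lambda$ is regular for finite $\sigma$. Equations (3) become
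$$(\alpha_1-\alpha_2Q)P'=\lambda(P-1),\qquad(\alpha_1P-\alpha_2)Q'=\lambda(Q-1).$$

Suppose $\alpha_1\ne\alpha_2$. Eliminating $\lambda$ and integrating gives
$$\frac{P-1}{\alpha_1P-\alpha_2}=\text{const}\cdot\frac{Q-1}{\alpha_1-\alpha_2Q},$$
with a nonzero constant. So $Q=1$ at a zero of $P-1$, and $\lambda$ has a pole there. This is a contradiction.

Hence all $\alpha_i$ are equal, and we take them to be 1. Integration now shows that $(P-1)^{-1}+(Q-1)^{-1}$ is constant. The constant is zero, because $P$ and $Q$ tend to infinity together. Thus $q_{ij}=1+k_{ij}$ with $k_{ji}=-k_{ij}$.

Write $k_{12},k_{23},k_{31}$ as $f_1(\sigma_1),f_2(\sigma_2),f_3(\sigma_3)$, where $\sigma_1=u_1-u_2$ and cyclically. Then $\lambda=f_1'$, and (4) becomes
$$f_1'(f_2+f_3)+f_2'(f_3+f_1)+f_3'(f_1+f_2)=0,\qquad\sigma_1+\sigma_2+\sigma_3=0.\tag{19}$$
Below, $\{i,j,k\}=\{1,2,3\}$ and $(c_1,c_2,c_3)=(c_{12},c_{23},c_{31})$.

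**Polynomial case.** Let $f_i=A_i+B_i\sigma_i-\sigma_i^2/c_i$. By translating the $u_i$ we can take $B_1=B_2=0$.

- The cubic terms of (19) give $\sum c_i=0$.
- The quadratic terms give $B_3=0$.
- The linear terms give $A_j+A_k=-\kappa^2c_i$ for some constant $\kappa$.

Hence $A_i=\kappa^2c_i$. This is (16), (17) with $\kappa'=0$.

**Exponential case.** After scaling, $f_i=A_i+B_ie^{\sigma_i}+C_ie^{-\sigma_i}$. Equation (19) says
$$B_i(A_j+A_k)=2C_jC_k,\qquad C_i(A_j+A_k)=2B_jB_k .$$
So $B_1B_2B_3=C_1C_2C_3$, and a translation makes $B_i=C_i$. Write $B_i=y_jy_k$. Then $A_i=y_j^2+y_k^2-y_i^2$.

Put $n_i=y_j+y_k-y_i$ and $n_0=n_1+n_2+n_3$. At most one of these four numbers vanishes. Changing the sign of $y_i$ is a translation, and it exchanges $n_0$ with $n_i$. So we may assume $n_1n_2n_3\ne0$. We have
$$A_i-2B_i=-n_jn_k,\qquad A_i+2B_i=n_0n_i .$$
This is (17) with $\kappa'=\tfrac12$, $c_i=-4/(n_jn_k)$ and $4\kappa^2=-n_0n_1n_2n_3$. These values satisfy (16).

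### A.2 Γ is trivial at every corner

The coordinates at every corner generate $\mathcal K$. So the two coordinates of each edge are related by a Möbius map, and any two adjacent edges of a face determine the other two rationally. The face is therefore a quadrirational map of $\mathbb P^1\times\mathbb P^1$.

By [5], the Möbius matrices of such a map have degree at most two in the other variable. A matrix of degree one has a logarithmic derivative of constant direction, which would give a slope of rank one. So the map is of subclass [2:2]. By [5, Theorem 1 and Section 2], every map of this subclass is Möbius equivalent to the map defined by two smooth conics. Thus all faces are conic.

### A.3 Γ is finite and nontrivial at some corner

Take $g\in\Gamma$ of prime order $p$. Choose coordinates in which $g$ acts by $z_i\mapsto\zeta_iz_i$. By Lemma 4 the $\zeta_i$ are primitive $p$-th roots of unity.

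The Laurent polynomials $w_j/z_j$ and $h_{ij}/(z_iz_j)$ have exponents in $\{-1,0,1\}$, and $g$ multiplies both by the same constant $\chi_j$. The coefficient matrix of $h_{ij}$ is invertible, so $\chi_j^3=1$. Also $\chi_j\in\{1,\zeta_j^{\pm1}\}$.

**Some $\chi_j\neq1$.** Then $p=3$. After inversions and rescaling, $w_j=1$ when $\chi_j\ne1$, and $w_j=z_j$ when $\chi_j=1$. In the latter case we may still invert $z_j$. There are only two primitive cube roots of unity. So, after renumbering, $w_2=1$, $\zeta_1=\zeta_2$ and $w_1\in\{1,z_1\}$.

Then $h_{12}$ is a combination of $z_1$, $z_2$ and $z_1^2z_2^2$, with all three coefficients nonzero. The coefficient of $z_2^2$ in (7) says that $\{z_1^2,w_1\}_1$ is a constant multiple of $w_1$. This is false for both choices of $w_1$.

**All $\chi_j=1$ and $p$ is odd.** Here $w_j=z_j$. Invertibility forces $\zeta_i=\zeta_j^{\pm1}$, so we may make all $\zeta_i$ equal. Then $h_{ij}/(z_iz_j)$ depends only on $z_i/z_j$, and $r_j$ is a multiple of $z_j^2$. So $\Gamma$ contains all common scalings of the $z_i$, contrary to finiteness.

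**All $\chi_j=1$ and $p=2$.** Here $w_j=z_j$, the $r_j$ are even, and the $\mu_j$ are odd. Equation (7) gives $\mu_j=cz_j$ with a common constant $c$, and
$$h_{12}=e_0+e_1z_1^2+e_2z_2^2+e_3z_1^2z_2^2+\beta z_1z_2,$$
$$h_{21}=e_0-e_1z_1^2-e_2z_2^2+e_3z_1^2z_2^2+\beta'z_1z_2 .$$
Invertibility means $\beta\beta'\ne0$ and $\Delta=e_0e_3-e_1e_2\ne0$. With $r_1=\rho_0+\rho_2z_1^2+\rho_4z_1^4$, equation (8) is equivalent to
$$\begin{aligned}(\beta-\beta'-c-2\rho_2)e_0&=-4\rho_0e_1,&\quad(2\rho_2-\beta-\beta'-c)e_1&=4\rho_4e_0,\\(\beta+\beta'-c-2\rho_2)e_2&=-4\rho_0e_3,&(2\rho_2-\beta+\beta'-c)e_3&=4\rho_4e_2,\\4e_0e_2&=-(2\beta+c)\rho_0,&4e_1e_3&=-(2\beta-c)\rho_4,\end{aligned}$$
together with $c(\rho_2-\beta)=0$.

Suppose $c\ne0$, so that $\rho_2=\beta$. The first two rows are linear systems for the nonzero vectors $(e_0,e_1)$ and $(e_2,e_3)$. Their determinants must vanish, so
$$\beta^2-(\beta'+c)^2=16\rho_0\rho_4=\beta^2-(\beta'-c)^2 .$$
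This gives $\beta'c=0$, a contradiction. Hence $c=0$. Eliminating $\rho_0$ and $\rho_4$ then gives
$$\begin{aligned}\beta(\beta-\beta'-2\rho_2)&=8e_1e_2&&\text{if }(e_0,e_3)\ne0,\\ \beta(\beta+\beta'-2\rho_2)&=8e_0e_3&&\text{if }(e_1,e_2)\ne0.\end{aligned}\tag{20}$$

Since $\Delta\ne0$, one of these two vectors vanishes exactly when $\rho_0=\rho_4=0$. Suppose this happens. We use (20) and its counterpart for $r_2$.

- If $e_0=e_3=0$, then $r_j=\frac12(\beta+\beta')z_j^2$ for $j=1,2$.
- If $e_1=e_2=0$, then $r_1=\frac12(\beta-\beta')z_1^2$ and $r_2=\frac12(\beta'-\beta)z_2^2$.

In both cases $P$ and $Q$ depend only on $u_1-u_2$. The polynomials $r_1,r_2$ are shared with the other two faces, so the same conclusion holds for those faces. Then $\Gamma$ is infinite, a contradiction.

So both equations (20) hold, and $\beta\beta'=4\Delta$. Under this condition the equation
$$\{h_{12},f_1\}_1=\{h_{21},f_2\}_2\tag{21}$$
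has the solution $(f_1,f_2)=(z_1,z_2)$ and, for all $\xi,\eta$, the solutions
$$f_1=\xi+\eta z_1^2,\qquad f_2=\frac{2}{\beta'}\big[(e_1\xi-e_0\eta)+(e_2\eta-e_3\xi)z_2^2\big].$$
Use three independent solutions as the components of vectors $p_1(z_1)$ and $p_2(z_2)$. Since $\Delta\ne0$, these vectors parametrize smooth conics $C_1$ and $C_2$.

Put $p_2'=h_{12}\,p_1-r_1p_2$. From (8) and (21),
$$Y_1p_2'=(\partial_{z_2}h_{21}+r_1')\,p_2' .$$
So the point $[p_2']$ is a function of $t'$, and its image is an irreducible set of dimension at most one. Along $h_{12}=0$ it equals $[p_2]$, so the image is $C_2$. Thus $p_2'$ is the second intersection of the line $p_1p_2$ with $C_2$.

In the same way $h_{21}p_2-r_2p_1$ is a function of $s'$ and gives the second intersection with $C_1$. The conics are distinct, because $p_1,p_2,p_2'$ are three distinct collinear points. So the face is conic, and the same argument applies to the other two faces at this corner.
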